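\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\title{The Realization of Prime and Primitive Spectra by Algebras over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a field, $Y$ a spectral space and $X$ any subset of $Y$ containing the closed points. A unital $K$-algebra is constructed whose prime spectrum is $Y$ and whose primitive ideals, left or right, are exactly the points of $X$. As a consequence, the primitive spectra of rings are completely characterized: they are precisely the $T_0$ spaces, and those of unital rings are precisely the compact $T_0$ spaces. The partially ordered sets of primitive ideals are also determined, both for unital and for arbitrary rings. No restriction is placed on cardinality. Algebras of prescribed Krull dimension are obtained in which the primitive members of the chain of prime ideals are chosen at will.
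\end{abstract}

\section{Introduction}

Jacobson \cite{Jac45} introduced a topology on the set $\Prim(R)$ of primitive ideals of a ring $R$ in 1945. Two basic questions about it are which spaces arise in this way, and how $\Prim(R)$ can sit inside the prime spectrum $\Spec(R)$. For commutative unital rings the answers are due to Hochster \cite{Hoch}: the prime spectra are the spectral spaces, the primitive ideals are the closed points, and the primitive spectra are the compact $T_1$ spaces. In the noncommutative case the second question includes Kaplansky's problem of whether a prime von Neumann regular ring is primitive. That is true for countable rings \cite{FS} and false in general \cite{Dom}. Leavitt path algebras have been a particularly fruitful source of information on both questions. Abrams, Bell and Rangaswamy \cite{ABR} characterized the primitive ones, and Rangaswamy \cite{Ran} described all the prime and the primitive ideals of $L_K(E)$ for an arbitrary graph $E$. He showed that a prime ideal can fail to be primitive only through the failure of Condition (L) or of the Countable Separation Property, and he constructed algebras of various prescribed Krull dimensions. Abrams, Aranda Pino, Mesyan and Smith \cite{AAMS} then realized a wide class of posets, including all those with the descending chain condition, as prime spectra of Leavitt path algebras. The case of chains was completed in \cite{AGMR}. Related realization theorems are known for ideal lattices of locally matricial algebras \cite{Ruz} and for primitive spectra of AF $C^*$-algebras \cite{BE}. In each of these settings the primitive ideals are subject to strong constraints. For instance, the primitive spectrum of a $C^*$-algebra is always a locally compact Baire space \cite{Dix}.

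In this paper we show that for general rings only the obvious constraints remain. Our main result (Theorem \ref{Main}) states that, for any spectral space $Y$ and \emph{any} subset $X$ containing the closed points, there is a unital algebra $R$, over any given field, with
\[
(\Spec(R),\Prim(R))\cong (Y,X).
\]
All the prime ideals of $R$ are completely prime, and for such rings the two conditions on $(Y,X)$ are also necessary. From this we obtain a complete answer to the first question: every $T_0$ space is the primitive spectrum of a ring, and every compact $T_0$ space is the primitive spectrum of a unital ring (Theorem \ref{Spaces}). The ring may be taken semiprimitive, or it may be taken to be a domain. Next we show that every poset is the poset of primitive ideals of a ring, and we determine the posets that occur for unital rings (Theorem \ref{Posets}). To our knowledge these results are new. The algebras we construct are not Leavitt path algebras. We should also point out that the prime spectrum of a noncommutative ring need not be spectral \cite{KT}, and that we do not decide which non-spectral spaces are prime spectra.

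The elements of our algebra are functions from $Y$ to Cohn's free skew field. A continuity condition on these functions produces the prime spectrum. It is modelled on the valuation conditions in Hochster's proof and on the continuous rational functions of real algebraic geometry \cite{KN}. At each point of $X$ we impose one further condition, namely that the value of the function can be evaluated in a finite rank perturbation of the regular representation. This creates faithful simple modules at the points of $X$. Each function is affected by only finitely many of the perturbations, and this prevents faithful simple modules from appearing at any other point.

\section{Preliminaries}

Throughout, $K$ is a field and ``ideal'' means two-sided ideal. An ideal of a ring $R$ is \emph{left primitive} if it is the annihilator of a simple left module $M$ with $RM\neq0$. It is \emph{completely prime} if the factor ring is a domain. The space $\Spec(R)$ of prime ideals has as a sub-base the sets $\{P:a\notin P\}$ with $a\in R$, and $\Prim(R)$ denotes the subspace of left primitive ideals. The closure of a point $P$ consists of the points containing $P$. If $I$ is an ideal of $R$, then $P\mapsto P\cap I$ is a homeomorphism from $\{P\in\Spec(R):I\nsubseteq P\}$ onto $\Spec(I)$, and it matches the left primitive ideals on the two sides (for the primitive ideals, see \cite[Chapter IX]{JacBook}).

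Compact spaces are not assumed to be Hausdorff, and all spaces and posets are non-empty unless they are given as subsets. A space $Y$ is \emph{spectral} if it is compact, every irreducible closed set has a unique generic point, and the compact open sets form a base closed under finite intersections. We use the following standard facts (see \cite{Hoch}).

(S1) If $Y$ is spectral and $\cL$ is its lattice of compact open sets, then every prime ideal of the lattice $\cL$ has the form $\{U\in\cL:y\notin U\}$ for a unique $y\in Y$.

(S2) The prime filters $\fq$ of a bounded distributive lattice form a spectral space whose compact open sets are the sets $\{\fq:U\in\fq\}$. The closed points are the minimal prime filters.

(S3) If a family of clopen subsets of a compact Hausdorff space generates a $T_0$ topology, then that topology is spectral.

Let $K\langle Z\rangle$ be the free algebra on a non-empty set $Z$ of variables. An $n\times n$ matrix is \emph{full} if it is not the product of an $n\times(n-1)$ and an $(n-1)\times n$ matrix. The one substantial result that we quote is the following.

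\begin{theorem}\label{Cohn}
(Cohn \cite[Chapter 7]{Cohn}) The algebra $K\langle Z\rangle$ embeds in a division ring $D$, the free skew field, with the following properties.

(i) A square matrix over $K\langle Z\rangle$ is invertible over $D$ if and only if it is full.

(ii) Every element of $D$ has the form $uA^{-1}w$, where $u$ is a row, $A$ is a full matrix and $w$ is a column over $K\langle Z\rangle$.

(iii) Every homomorphism on $K\langle Z\rangle$ that makes all the full matrices invertible extends uniquely to $D$.
\end{theorem}

For $S\subseteq Z$, let $D(S)$ be the division subalgebra of $D$ generated by $S$. Since $K\langle S\rangle$ is a retract of $K\langle Z\rangle$, a full matrix over $K\langle S\rangle$ stays full over $K\langle Z\rangle$. Hence $D(S)$ is the free skew field on $S$. Every element of $D$ lies in $D(T)$ for some finite set $T$. Below, $t$ is a central indeterminate.

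\begin{lemma}\label{Scaling}
Let $S\subseteq Z$.

(i) There is a $K$-algebra homomorphism $\theta_S:D\to D((t))$ with $\theta_S(z)=z$ for $z\in S$ and $\theta_S(z)=tz$ for $z\in Z\setminus S$.

(ii) No variable outside $S$ belongs to $D(S)$. If $s_1,\dots,s_k$ are distinct variables outside $S$ and $d_1,\dots,d_k\in D(S)$ are not all zero, then $\sum s_id_i\neq0$ and $\sum d_is_i\neq 0$.
\end{lemma}

\begin{proof}
(i) Let $A$ be a full matrix and let $A(t)$ be the matrix over $D[t]$ obtained by the substitution. Suppose $A(t)$ is not invertible over the quotient division ring $D(t)\subseteq D((t))$. Then $A(t)c(t)=0$ for a non-zero column $c(t)$ over $D[t]$. After dividing by a power of $t-1$ we may assume $c(1)\neq0$. Then $Ac(1)=0$, contrary to Theorem \ref{Cohn}(i). So Theorem \ref{Cohn}(iii) applies.

(ii) The map $\theta_S$ fixes $D(S)$ and moves every variable outside $S$. If one of the two sums is zero and $d_j\neq0$, then $s_j\in D(Z\setminus\{s_j\})$, which we have just seen to be impossible.
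\end{proof}

\section{Perturbed representations of the free skew field}

In this section we regard $D$ as an infinite dimensional vector space over $K$, and we perturb the action of the variables on it by operators of finite rank.

Fix a non-zero $K$-linear map $\tau:D\to K$. The bilinear form $\langle n,m\rangle=\tau(nm)$ is non-degenerate on both sides, because $D$ is a division ring. Let $\lambda(d)$ denote left multiplication by $d$. For $m,n\in D$, let $[m,n]$ denote the operator $\xi\mapsto\langle n,\xi\rangle m$. \textbf{Define}
\[
\cF=\operatorname{span}_K\{[m,n]:m,n\in D\},\qquad \cE=\lambda(D)+\cF .
\]
Then $\cE$ is an algebra and $\cF$ is an ideal of $\cE$ consisting of operators of finite rank. This is the classical construction of a primitive ring with socle from a dual pair \cite{JacBook}. Since $\lambda(D)\cap\cF=0$, there is a homomorphism $\cE\to D$, written $\alpha\mapsto\bar\alpha$, with kernel $\cF$ and $\overline{\lambda(d)}=d$.

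Every $\alpha\in\cE$ has an adjoint $\alpha^\dagger$, defined by $\langle\alpha^\dagger n,m\rangle=\langle n,\alpha m\rangle$, and $[m,n]\alpha=[m,\alpha^\dagger n]$. The map $\alpha\mapsto\alpha^\dagger$ identifies $\cE^{op}$ with the algebra obtained in the same way from $D^{op}$. So the construction is left-right symmetric.

\begin{lemma}\label{Operators}
(i) If $P,Q$ are square matrices over $\cE$ with $PQ=1$, then $QP=1$.

(ii) If $\bar\alpha\neq0$, then $\ker\alpha$ is finite dimensional over $K$.

(iii) If $\alpha_1,\dots,\alpha_k\in\cE$ satisfy $\bar\alpha_1\neq0$ and $\bigcap_i\ker\alpha_i=0$, then $\sum_i\cF\alpha_i=\cF$.
\end{lemma}

\begin{proof}
(i) The matrix $\bar Q$ is invertible over $D$. So $Q$ acts on columns as a bijection plus an operator of finite rank. Such an operator is bijective as soon as it is injective, and $Q$ is injective. Hence $QP=1$.

(ii) If $\alpha=\lambda(d)+\varphi$ with $d\neq0$ and $\varphi\in\cF$, then $\ker\alpha\subseteq d^{-1}\varphi(D)$.

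(iii) It is enough to show that $N=\sum_i\alpha_i^\dagger(D)$ is all of $D$. Write $\alpha_1=\lambda(d)+\varphi$ with $\varphi\in\cF$, and let $V=d^{-1}\varphi(D)$. If $\langle n,V\rangle=0$, then for all $\xi\in D$,
\[
\langle nd^{-1},\alpha_1\xi\rangle=\tau(n\xi)+\tau(nd^{-1}\varphi(\xi))=\langle n,\xi\rangle ,
\]
so $n=\alpha_1^\dagger(nd^{-1})\in N$. Thus $N$ contains the annihilator $V^\perp$. As $V$ is finite dimensional, $D/V^\perp$ is the dual space of $V$. So if $N\neq D$, there is a non-zero $m\in V$ with $\langle N,m\rangle=0$. Then $\alpha_im=0$ for every $i$, a contradiction.
\end{proof}

A \emph{perturbed representation} is a homomorphism $\rho:K\langle Z\rangle\to\cE$ of unital $K$-algebras with $\overline{\rho(z)}=z$ for all $z\in Z$. We say that $\rho$ \emph{perturbs} $z$ if $\rho(z)\neq\lambda(z)$. The next lemma is a form of Cohn's principle that the rational identities of the free skew field hold in every stably finite algebra \cite[Chapter 7]{Cohn}. We include the short proof.

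\begin{lemma}\label{Domain}
Let $\rho$ be a perturbed representation. Then $\rho$ extends to a homomorphism $\rho:D_\rho\to\cE$, defined on a subalgebra $D_\rho$ of $D$ containing $K\langle Z\rangle$, with the following properties.

(i) $\overline{\rho(d)}=d$ for all $d\in D_\rho$.

(ii) If $d\in D_\rho$ and $\rho(d)$ is invertible in $\cE$, then $d^{-1}\in D_\rho$.

(iii) If $\rho$ perturbs no variable of $T\subseteq Z$, then $D(T)\subseteq D_\rho$ and $\rho=\lambda$ on $D(T)$.
\end{lemma}

\begin{proof}
Let $B$ be the set of all elements $\beta=\rho(u)\rho(A)^{-1}\rho(w)$ of $\cE$, where $u$ is a row, $A$ is a square matrix and $w$ is a column over $K\langle Z\rangle$, and $\rho(A)$ is invertible over $\cE$. It contains $\rho(K\langle Z\rangle)$. It is closed under sums and products, as one sees by using the matrices
\[
\begin{pmatrix}A&0\\0&A'\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}A&-wu'\\0&A'\end{pmatrix}.
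\]
For $\beta$ as above, with $A$ of size $n$, put $C=\left(\begin{smallmatrix}A&w\\u&0\end{smallmatrix}\right)$. The Schur complement of $\rho(A)$ in $\rho(C)$ is $-\beta$. So if $\beta$ is invertible in $\cE$, then $\rho(C)$ is invertible and $-\beta^{-1}$ is the last diagonal entry of its inverse. Thus $\beta^{-1}\in B$.

We claim that $\beta\mapsto\bar\beta$ is injective on $B$. Suppose $\bar\beta=uA^{-1}w=0$. Then $C$ is not invertible over $D$, so it is not full. Hence
\[
\begin{pmatrix}A&w\\u&0\end{pmatrix}=\begin{pmatrix}P\\p\end{pmatrix}\begin{pmatrix}Q&q\end{pmatrix}
\]
over $K\langle Z\rangle$, with $P$ and $Q$ square of size $n$. Since $\rho(P)\rho(Q)=\rho(A)$ is invertible, both factors are invertible by Lemma \ref{Operators}(i). Therefore
\[
\beta=\rho(p)\rho(Q)\,\rho(Q)^{-1}\rho(P)^{-1}\,\rho(P)\rho(q)=\rho(pq)=0 .
\]
This proves the claim. Let $D_\rho=\{\bar\beta:\beta\in B\}$ and define $\rho(\bar\beta)=\beta$. Now (i) and (ii) are clear, and (iii) follows by applying Theorem \ref{Cohn}(ii) to $D(T)$.
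\end{proof}

\section{The algebra $R_K(Y,X)$}

From now until Theorem \ref{Main}, $Y$ is a spectral space, $\cL$ is its lattice of compact open sets, and $X$ is a subset of $Y$ containing every closed point. Let $\kappa=\max\{|K|,|\cL|,|X|,\aleph_0\}$.

\medskip
\textbf{The variables.} We take $Z$ to be the disjoint union of

(a) variables $z_{U,j}$, for $U\in\cL$ and $j\in\mathbb N$;

(b) variables $w_x$, for $x\in X$;

(c) $\kappa$ pairwise disjoint countably infinite sets of variables, called \emph{blocks}.

\noindent
Each variable $z$ is given an open set $U_z\in\cL$. We set $U_z=U$ if $z=z_{U,j}$, and $U_z=Y$ for the variables in (b) and (c). Note that $|Z|=|D|=|\cE|=\kappa$.

\medskip
\textbf{The perturbations.} For each $x\in X$ we shall define a perturbed representation $\rho_x$ by choosing operators $\varphi_{x,z}\in\cF$ and setting $\rho_x(z)=\lambda(z)+\varphi_{x,z}$.

First fix a non-zero idempotent $e\in\cF$, for instance $[m,n]$ with $\langle n,m\rangle=1$. Put $\varphi_{x,w_x}=-\lambda(w_x)e$, so that
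\begin{equation}\label{marker}
\rho_x(w_x)=\lambda(w_x)(1-e).
\end{equation}

Next, a \emph{left task} consists of a finite set $T\subseteq Z$, a finite set $F\subseteq X$, an integer $k\geq1$, and operators $\alpha_{x,1},\dots,\alpha_{x,k}\in\cE$ for each $x\in F$, such that $\sum_i\cF\alpha_{x,i}=\cF$ for each $x\in F$. A \emph{right task} is defined in the same way, with the condition $\sum_i\alpha_{x,i}\cF=\cF$. There are at most $\kappa$ tasks, so we can assign different blocks to different tasks.

For each left task, pick distinct variables $s_1,\dots,s_k\notin T$ in its block. For $x\in F$, the operator $\lambda(\sum_is_i\bar\alpha_{x,i})-\sum_i\lambda(s_i)\alpha_{x,i}$ belongs to $\cF=\sum_i\cF\alpha_{x,i}$. So we can choose the operators $\varphi_{x,s_i}\in\cF$ in such a way that
\begin{equation}\label{task}
\sum_i\rho_x(s_i)\alpha_{x,i}=\lambda\Big(\sum_is_i\bar\alpha_{x,i}\Big)\qquad\text{for all }x\in F .
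\end{equation}
For each right task we do the same with all the products reversed. Every $\varphi_{x,z}$ not yet specified is $0$. In particular, the variables in (a) are never perturbed, and \emph{each variable is perturbed at only finitely many points}. For a finite set $T\subseteq Z$, we write $X(T)$ for the finite set of those $x\in X$ such that $\rho_x$ perturbs some variable of $T$.

\medskip
For a finite set $T\subseteq Z$ and $y\in Y$, let $T_y=\{z\in T:y\in U_z\}$.

\begin{definition}\label{Cont}
A function $f:Y\to D$ is \textbf{$T$-continuous} if $f(y)\in D(T_y)$ for all $y\in Y$, and
\begin{equation}\label{cont}
\theta_{T_y}(f(y'))\in f(y)+tD[[t]]\qquad\text{whenever }T_y\subseteq T_{y'} .
\end{equation}
The algebra $R=R_K(Y,X)$ consists of all the functions $f:Y\to D$ that are $T$-continuous for some finite $T\subseteq Z$ and satisfy $f(x)\in D_{\rho_x}$ for every $x\in X$.
\end{definition}

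The $T$-continuous functions form a $K$-algebra under the pointwise operations. If $T\subseteq T'$, then every $T$-continuous function is $T'$-continuous. Indeed, $T'_y\subseteq T'_{y'}$ implies $T_y\subseteq T_{y'}$, and the maps $\theta_{T'_y}$ and $\theta_{T_y}$ agree on $D(T)$. So $R$ is a unital $K$-algebra, and it is reduced. If $T_y=T_{y'}$, then (\ref{cont}) says that $f(y)=f(y')$. Thus a $T$-continuous function takes only finitely many values, and $|R|\leq\kappa$.

Each variable $z$ defines an element of $R$, again written $z$, which has the value $z$ on $U_z$ and the value $0$ elsewhere. For $f\in R$ and $x\in X$ we write $\rho_x(f)$ for $\rho_x(f(x))$, and we say that $f$ is \emph{regular at} $x$ if $\rho_x(f)$ is invertible in $\cE$. By Lemma \ref{Domain}(iii), if $f\in R$ is $T$-continuous, then
\begin{equation}\label{unperturbed}
\rho_x(f)=\lambda(f(x))\qquad\text{for all }x\in X\setminus X(T).
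\end{equation}
Let $\supp(f)=\{y\in Y:f(y)\neq0\}$. Four lemmas contain all that we need to know about $R$.

\begin{lemma}\label{Support}
The sets $\supp(f)$, for $f\in R$, are precisely the compact open subsets of $Y$.
\end{lemma}

\begin{proof}
Let $f$ be $T$-continuous. By (\ref{cont}), if $f(y)\neq0$ and $T_y\subseteq T_{y'}$, then $f(y')\neq0$. So $\supp(f)$ is the union, over $y\in\supp(f)$, of the sets $\bigcap_{z\in T_y}U_z$. Only finitely many different sets occur in this union, and each belongs to $\cL$. Conversely, $U=\supp(z_{U,1})$ for $U\in\cL$.
\end{proof}

We say that a finite family $a_1,\dots,a_k\in R$ is \emph{separating at} $x\in X$ if $\sum_i\cF\rho_x(a_i)=\cF$. This implies that $a_i(x)\neq0$ for some $i$. The property is preserved when the family is enlarged, and it holds if some $a_i$ is regular at $x$.

\begin{lemma}\label{Combine}
Let $a_1,\dots,a_k\in R$. Then there is an element $g\in\sum_iRa_i$ such that $\supp(g)=\bigcup_i\supp(a_i)$ and $g$ is regular at every point of $X$ at which the family $a_1,\dots,a_k$ is separating.
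\end{lemma}

\begin{proof}
Choose $T$ such that all the $a_i$ are $T$-continuous. Let $F$ be the set of points of $X(T)$ at which the family is separating. Then $T$, $F$, $k$ and the operators $\alpha_{x,i}=\rho_x(a_i)$ form a left task. Let $s_1,\dots,s_k$ be the variables chosen for this task, and put $g=\sum_is_ia_i$. By Lemma \ref{Scaling}(ii), $\supp(g)=\bigcup_i\supp(a_i)$.

Suppose the family is separating at $x$, so that $g(x)\neq0$. If $x\in F$, then $\rho_x(g)=\lambda(g(x))$ by (\ref{task}). If $x\notin F$, then $\rho_x$ perturbs neither the $s_i$ nor the variables of $T$, and the same equation holds by (\ref{unperturbed}). In both cases $g$ is regular at $x$.
\end{proof}

\begin{lemma}\label{Pair}
For each $b\in R$ there is an element $z\in R$ such that the pair $b,bz$ is separating at every point of $X\cap\supp(b)$.
\end{lemma}

\begin{proof}
Let $b$ be $T$-continuous. By (\ref{unperturbed}), $b$ is regular at the points of $X\cap\supp(b)$ outside $X(T)$. For each of the finitely many $x\in X(T)\cap\supp(b)$, the space $V_x=\ker\rho_x(b)$ is finite dimensional, by Lemma \ref{Operators}(ii). So there is a finite set $S\subseteq Z$ with $V_x\subseteq D(S)$ for all these $x$. Choose $j$ with $z=z_{Y,j}\notin S$. Then $\rho_x(bz)=\rho_x(b)\lambda(z)$. If a non-zero $m\in D$ were killed by both $\rho_x(b)$ and $\rho_x(bz)$, then $m,zm\in V_x$ and so $z\in D(S)$, contradicting Lemma \ref{Scaling}(ii). Now apply Lemma \ref{Operators}(iii).
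\end{proof}

The last lemma is the analog, in our setting, of the \L ojasiewicz inequality.

\begin{lemma}\label{Divide}
Suppose $g\in R$ is regular at every point of $X\cap\supp(g)$. If $c\in R$ and $\supp(c)\subseteq\supp(g)$, then $(cR)^n\subseteq Rg$ for some $n\geq1$. In particular, if $\supp(g)=Y$, then $g$ is a unit of $R$.
\end{lemma}

\begin{proof}
Choose $T$ such that $g$ and $c$ are $T$-continuous. Only finitely many Laurent series have the form $\theta_{T_y}(g(y'))$ with $y,y'\in Y$. Let $n\geq1$ exceed the $t$-adic order of each non-zero one among them.

Let $h=cr_1cr_2\cdots cr_n$ with $r_i\in R$, and choose a finite set $T'\supseteq T$ such that all the $r_i$ are $T'$-continuous. Define
\[
f(y)=h(y)g(y)^{-1}\ \text{ for }y\in\supp(g),\qquad f(y)=0\ \text{ for }y\notin\supp(g).
\]
Then $h=fg$, because $h$ vanishes outside $\supp(g)$. Clearly $f(y)\in D(T'_y)$, and $f(x)\in D_{\rho_x}$ for $x\in X$ by Lemma \ref{Domain}(ii). It remains to check (\ref{cont}) for $f$ and $T'$. Suppose $T'_y\subseteq T'_{y'}$ and write $\theta=\theta_{T'_y}$. We distinguish three cases.

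Case 1: $g(y)\neq0$. Then $\theta(g(y'))$ is a unit of $D[[t]]$ with constant term $g(y)$. So $\theta(f(y'))=\theta(h(y'))\theta(g(y'))^{-1}$ is a power series with constant term $f(y)$.

Case 2: $g(y)=g(y')=0$. Then $f(y)=f(y')=0$.

Case 3: $g(y)=0\neq g(y')$. Then $c(y)=0$, so $\theta(c(y'))\in tD[[t]]$. Each $\theta(r_i(y'))$ lies in $D[[t]]$, and hence $\theta(h(y'))\in t^nD[[t]]$. On the other hand, $\theta(g(y'))=\theta_{T_y}(g(y'))$ has order less than $n$. So $\theta(f(y'))\in tD[[t]]$, as required, since $f(y)=0$.

Thus $f\in R$ and $h\in Rg$. For the last statement take $c$ and all the $r_i$ to be $1$. Then $f$ is the pointwise inverse of $g$.
\end{proof}

\textbf{Remark:} Since right tasks were included in the construction, the mirror images of Lemmas \ref{Combine} and \ref{Pair} also hold, with the same proofs. In these, ``separating'' means $\sum_i\rho_x(a_i)\cF=\cF$, the element $g$ lies in $\sum_ia_iR$, and the pair is $b,zb$. One uses the kernels of the adjoint operators in place of the kernels.

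\section{Prime ideals of $R_K(Y,X)$}

For $y\in Y$, let $P_y=\{f\in R:f(y)=0\}$. It is a completely prime ideal, since $R/P_y$ is a subring of $D$. We now show that there are no other prime ideals.

\begin{theorem}\label{Primes}
The map $y\mapsto P_y$ is a homeomorphism from $Y$ onto $\Spec(R)$.
\end{theorem}

\begin{proof}
Let $Q$ be a prime ideal of $R$ and let $J=\{\supp(b):b\in Q\}\subseteq\cL$. We claim that
\begin{equation}\label{radical}
b\in Q,\quad c\in R,\quad\supp(c)\subseteq\supp(b)\quad\Longrightarrow\quad c\in Q .
\end{equation}
Choose $z$ as in Lemma \ref{Pair}, and apply Lemma \ref{Combine} to the pair $b,bz$. This gives $g\in Q$ with $\supp(g)=\supp(b)$ which is regular at every point of $X\cap\supp(g)$. By Lemma \ref{Divide}, $(cR)^n\subseteq Rg\subseteq Q$ for some $n$. Hence $c\in Q$.

It follows from (\ref{radical}) that $Q=\{c\in R:\supp(c)\in J\}$. Together with Lemma \ref{Support}, it also shows that $J$ is closed downwards in $\cL$ and that $Y\notin J$. By Lemma \ref{Combine}, $J$ is closed under finite unions. Suppose $U,U'\in\cL$ and $U\cap U'\in J$. Every element of $z_{U,1}Rz_{U',1}$ has its support inside $U\cap U'$, and so belongs to $Q$. As $Q$ is prime, $U\in J$ or $U'\in J$. Thus $J$ is a prime ideal of $\cL$. By (S1), $J=\{U\in\cL:y\notin U\}$ for some $y\in Y$, and then $Q=P_y$.

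So the map is surjective. We have $f\notin P_y$ if and only if $y\in\supp(f)$, and the supports form a base of the $T_0$ space $Y$, by Lemma \ref{Support}. Hence the map is injective and is a homeomorphism.
\end{proof}

\section{Primitive ideals of $R_K(Y,X)$}

We next determine which of the ideals $P_y$ are primitive. The following lemma says that a maximal left ideal is as large as possible at every point other than its own.

\begin{lemma}\label{Elsewhere}
Let $\fm$ be a maximal left ideal of $R$, and let $P_p$, with $p\in Y$, be the annihilator of $R/\fm$. If $y\in Y$ and $y\neq p$, then some element of $\fm$ is non-zero at $y$. If moreover $y\in X$, then $\fm$ contains a finite family that is separating at $y$.
\end{lemma}

\begin{proof}
The annihilator $P_p$ is the largest ideal contained in $\fm$. If $P_y\nsubseteq P_p$, then $\fm+P_y=R$. So there is an element $a\in\fm$ with $a(y)=1$, and it serves for both assertions. Otherwise $P_y\subsetneq P_p$, and there is an element $b\in P_p$ with $b(y)\neq0$. In this case the pair $b,bz$ of Lemma \ref{Pair} lies in $P_p\subseteq\fm$ and serves for both assertions.
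\end{proof}

\begin{theorem}\label{Primitives}
For $y\in Y$ the following are equivalent: (i) $P_y$ is left primitive; (ii) $P_y$ is right primitive; (iii) $y\in X$.
\end{theorem}

\begin{proof}
We first observe that if a left ideal $\fm$ contains a finite family whose supports cover $Y$ and which is separating at every point of $X$, then $\fm=R$. Indeed, Lemma \ref{Combine} gives an element of $\fm$ with support $Y$ that is regular at every point of $X$, and this element is a unit by Lemma \ref{Divide}.

(i)$\Rightarrow$(iii). Let $P_p$ be the annihilator of $R/\fm$, where $\fm$ is a maximal left ideal, and suppose $p\notin X$. By Lemma \ref{Elsewhere}, the open sets $\supp(a)$ with $a\in\fm$ cover $Y\setminus\{p\}$. Since $X$ contains the closed points, there is a point $y\neq p$ in the closure of $\{p\}$. Every open set containing $y$ contains $p$, so these sets cover $Y$.

By compactness there are $a_1,\dots,a_k\in\fm$ whose supports cover $Y$. Choose $T$ such that they are all $T$-continuous. By (\ref{unperturbed}), this family is separating at every point of $X\setminus X(T)$. The remaining points of $X$ are finite in number and different from $p$. So, by Lemma \ref{Elsewhere}, we can enlarge the family to a finite subset of $\fm$ that is separating at every point of $X$. Then $\fm=R$, a contradiction.

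(iii)$\Rightarrow$(i). Let $x\in X$. The element $w_x\in R$ has support $Y$ and is regular at every point of $X\setminus\{x\}$. By (\ref{marker}), $\rho_x(w_x)$ has neither a left nor a right inverse in $\cE$. So $w_x$ lies in a maximal left ideal $\fm$. By Theorem \ref{Primes}, the annihilator of $R/\fm$ is $P_p$ for some $p\in Y$. If $p\neq x$, then $\fm$ contains a finite family that is separating at $x$, by Lemma \ref{Elsewhere}. Adjoining $w_x$ to it and applying our first observation, we get $\fm=R$, a contradiction. Hence $p=x$, and $P_x$ is left primitive.

The equivalence of (ii) and (iii) is proved in the same way, using the Remark at the end of Section 4.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{Main}
Let $K$ be any field, $Y$ a topological space and $X$ a subset of $Y$. Then the following are equivalent.

(i) $Y$ is spectral and $X$ contains every closed point of $Y$.

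(ii) There are a unital $K$-algebra $R$, all of whose prime ideals are completely prime, and a homeomorphism from $Y$ onto $\Spec(R)$ that maps $X$ onto $\Prim(R)$.

When these hold, $R$ can be chosen so that it is reduced, its left and right primitive ideals coincide, and $|R|\leq\max\{|K|,|\cL|,|X|,\aleph_0\}$, where $\cL$ is the lattice of compact open subsets of $Y$.
\end{theorem}

\begin{proof}
If (i) holds, take $R=R_K(Y,X)$ and apply Theorems \ref{Primes} and \ref{Primitives}. Suppose (ii) holds. The completely prime ideals form a closed subset of the compact Hausdorff space $\{0,1\}^R$, and the sets $\{P:a\notin P\}$ are clopen in it. So $\Spec(R)$ is spectral, by (S3). Its closed points are the maximal ideals, and these are primitive.
\end{proof}

For rings without identity, even the condition on the closed points disappears.

\begin{corollary}\label{Nonunital}
Let $Y$ be an open subspace of a spectral space and let $X$ be any subset of $Y$. Then there are a $K$-algebra $I$ and a homeomorphism from $Y$ onto $\Spec(I)$ that maps $X$ onto $\Prim(I)$.
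\end{corollary}

\begin{proof}
Let $Y^+=Y\cup\{\infty\}$, where the open sets are those of $Y$ together with $Y^+$ itself. This space is spectral and $\infty$ is its only closed point. Let $R=R_K(Y^+,X\cup\{\infty\})$ and $I=P_\infty$. The prime ideals of $R$ that do not contain $I$ are the $P_y$ with $y\in Y$. The result follows from the description of $\Spec(I)$ in Section 2.
\end{proof}

\subsection{Examples}

The following examples may be compared with the Leavitt path algebras of \cite{Ran}.

\begin{example}
(Prescribed Krull dimension.) Let $\gamma$ be an ordinal and let $Y=\{\alpha:\alpha\leq\gamma\}$, with the initial segments as open sets. This is a spectral space whose only closed point is $\gamma$. So for any set $X$ of ordinals with $\gamma\in X\subseteq Y$ there is a unital algebra whose prime ideals form a chain
\[
0=P_0\subsetneq P_1\subsetneq\cdots\subsetneq P_\gamma ,
\]
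with $P_\alpha$ primitive if and only if $\alpha\in X$.
\end{example}

\begin{example}
(Semiprimitive but not primitive.) Let $Y=\{\eta,1,2,3,\dots\}$, where the proper non-empty closed sets are the sets $\{1,\dots,n\}$, and let $K$ be countable. The algebra $R_K(Y,Y\setminus\{\eta\})$ is a countable domain. Its non-zero prime ideals form a chain $P_1\supsetneq P_2\supsetneq\cdots$ of primitive ideals with intersection $0$, and yet it is not primitive. The algebra $R_K(Y,Y)$ has the same prime spectrum and is primitive. By \cite{FS}, the first behavior cannot occur in a countable von Neumann regular ring.
\end{example}

\begin{example}
(A stratum.) Let $Y=\Spec(K[x,x^{-1}])$. In \cite{Ran} this space appears as a stratum of $\Spec(L_K(E))$, in which the closed points are primitive and the generic point is not. By Corollary \ref{Nonunital}, every subset of $Y$ is the set of primitive ideals of some algebra with prime spectrum $Y$.
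\end{example}

\section{Rings with prescribed primitive spectrum}

In this section we forget the prime ideals and determine the spaces and the posets that are primitive spectra.

\begin{theorem}\label{Spaces}
Let $X$ be a topological space and let $K$ be any field.

(i) $X$ is homeomorphic to the primitive spectrum of a ring if and only if $X$ is $T_0$.

(ii) $X$ is homeomorphic to the primitive spectrum of a unital ring if and only if $X$ is compact and $T_0$.

In both cases the ring can be chosen to be a semiprimitive $K$-algebra. It can also be chosen to be a subalgebra of a free skew field over $K$. If $K$ and $X$ are countable and $X$ has a countable base, then the ring can in addition be taken countable.
\end{theorem}

\begin{proof}
Every primitive spectrum is $T_0$. It is compact when the ring is unital, because a proper ideal then lies in a maximal ideal.

Let $X$ be compact and $T_0$. Choose a base $\cL$ of $X$ that contains $\emptyset$ and $X$ and is closed under finite unions and intersections, taking $\cL$ countable if $X$ has a countable base. Let $Y$ be the spectral space of prime filters of $\cL$. The map $x\mapsto\fq_x=\{U\in\cL:x\in U\}$ embeds $X$ as a dense subspace of $Y$.

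Let $\fq$ be any prime filter. No finite union of members of $\cL\setminus\fq$ equals $X$. By compactness, some point $x\in X$ lies in no member of $\cL\setminus\fq$, and so $\fq_x\subseteq\fq$. Hence every minimal prime filter has the form $\fq_x$. By (S2), $X$ contains all the closed points of $Y$. Therefore $\Prim(R_K(Y,X))\cong X$. This algebra is semiprimitive, since $X$ is dense and an element with empty support is zero.

To get a subalgebra of a free skew field, adjoin a point $\eta$ to $Y$. Let the open sets of $Y'=Y\cup\{\eta\}$ be $\emptyset$ and the sets $U\cup\{\eta\}$ with $U$ open in $Y$. Then $Y'$ is spectral, it contains $Y$ as a subspace, and it has the same closed points. So $\Prim(R_K(Y',X))\cong X$. Every non-empty open set contains $\eta$, so $f\mapsto f(\eta)$ embeds $R_K(Y',X)$ in the free skew field. This proves (ii).

Now let $X$ be any $T_0$ space. Form $X^+=X\cup\{\infty\}$, where the open sets are those of $X$ together with $X^+$. This space is compact and $T_0$. Let $R$ be either of the two algebras just constructed for $X^+$, and let $I$ be the primitive ideal corresponding to $\infty$. It strictly contains all the other primitive ideals of $R$, so $\Prim(I)\cong X$. An ideal of a semiprimitive algebra is semiprimitive, and an ideal of a subalgebra of a free skew field is again such a subalgebra. This proves (i). The statement about countability follows from the bound in Theorem \ref{Main}.
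\end{proof}

For instance, the space $\mathbb Q$ of rational numbers, which is nowhere locally compact and is not a Baire space, is the primitive spectrum of a countable semiprimitive ring.

Finally we consider the primitive ideals ordered by inclusion. The prime ideals of a ring satisfy order-theoretic constraints: for example, every downward directed set of them has a greatest lower bound \cite{AAMS}. The primitive ideals satisfy none.

\begin{theorem}\label{Posets}
Let $X$ be a partially ordered set and let $K$ be any field.

(i) $X$ is isomorphic to the poset of primitive ideals of a $K$-algebra.

(ii) $X$ is isomorphic to the poset of primitive ideals of a unital $K$-algebra if and only if a subset of $X$ has an upper bound whenever all its finite subsets have upper bounds.
\end{theorem}

\begin{proof}
Give $X$ the topology in which the sets ${\uparrow}x=\{x'\in X:x'\geq x\}$ form a sub-base for the closed sets. This topology is $T_0$, and the closure of $\{x\}$ is ${\uparrow}x$. So any homeomorphism $X\cong\Prim(R)$ is an order isomorphism, and (i) follows from Theorem \ref{Spaces}(i).

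The condition in (ii) says that every family of sets ${\uparrow}x$ with the finite intersection property has non-empty intersection. By Alexander's sub-base theorem, $X$ is then compact, and Theorem \ref{Spaces}(ii) applies. Conversely, let $R$ be unital and consider a set of primitive ideals whose finite subsets are all bounded above in $\Prim(R)$. The sum of these ideals does not contain $1$. It therefore lies in a maximal ideal, which is primitive and is the required upper bound.
\end{proof}

\end{document}
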